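# Range of the attractive potential and the gas-liquid nucleation barrier: exact monotonicity and a crossover law in density functional theory

Claude

*Autonomous unpublished manuscript*

## *Abstract*

Simulations show that lengthening the range of attraction raises both the gas-liquid nucleation barrier and the error of classical nucleation theory (CNT). We obtain exact results on these effects in nonlocal mean-field density functional theory, with no assumption on the shape or density profile of the nucleus. (i) At every subcritical temperature and every supersaturation up to the spinodal, any increase of the attraction raises the barrier. The barrier grows at least in proportion to the density gap between the coexisting liquid and the supersaturated vapor. (ii) The Gibbs size of the critical nucleus and the spinodal supersaturation also increase. (iii) Near coexistence we determine the barrier up to a vanishing absolute error, uniformly in the range. (iv) For the Lennard-Jones potential truncated and shifted at $r_c$, the Tolman-corrected CNT barrier is too high by $(H/6)\ln[\min(r_c,2R_0)/\sigma]$ plus bounded terms, where $H$ is the Hamaker constant and $R_0$ the classical critical radius. (v) The crossover between the truncated and untruncated regimes is an explicit polynomial in $2R_0/r_c$.

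## I. Introduction

Condensation of a supersaturated vapor is the usual first test of a theory of nucleation. CNT treats the nucleus as a sphere of bulk liquid whose surface has the planar tension $\gamma$. If $\Delta P$ is the pressure difference between the bulk phases at the imposed chemical potential, the critical radius and the barrier are

$$R_0=\frac{2\gamma}{\Delta P},\qquad W_{\rm CNT}=\frac{16\pi\gamma^3}{3(\Delta P)^2}.\tag{1}$$

The supersaturation $S$ is defined by $\Delta\mu=\mu-\mu_{coex}=k_BT\ln S$.

Singh, Santra and Bagchi **[1]** tested Eq. (1) by simulating the Lennard-Jones (LJ) fluid at one temperature and several cutoffs $r_c$. At fixed $S$, the barrier and the critical size grew with $r_c$. At $S=2.2$, the error of CNT grew from about $3.5\,k_BT$ at $r_c=2.5\sigma$ to about $10\,k_BT$ at $5\sigma$. They left the quantitative explanation open. A strong cutoff dependence has recently been found in crystal nucleation as well **[2]**.

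The standard microscopic description is the density functional theory (DFT) of Oxtoby and Evans **[3]**. McGraw and Laaksonen **[4]** proposed that the error of CNT is independent of $S$, and Koga and Zeng **[5]** expanded the barrier in powers of $\Delta\mu$. Cutoff effects on droplets have been computed numerically **[6]**, and dispersion forces are known to make curvature expansions nonanalytic **[7]**.

The closest work is that of Blokhuis and van Giessen **[8]**, who used the same functional as we do. For a fixed cutoff they obtained the Tolman length and the rigidity constants by a formal expansion. They showed that the rigidities diverge as $r_c\to\infty$, and found the coefficient of the $\ln R/R^2$ term that replaces them at $r_c=\infty$. A related exchange of logarithms occurs for capillary waves **[9]**.

These studies leave two questions. The first is whether the trend found in **[1]** always holds. Even CNT does not make this evident, because $\gamma$ and the density gap both grow with the range and act in opposite directions. The second is what happens when the cutoff is comparable to the diameter of the nucleus, where neither expansion of **[8]** applies.

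Theorem 1 answers the first question throughout the metastable region, and Theorem 2 answers the second near coexistence. The two regimes of **[8]** are limiting cases of Theorem 2. To our knowledge, the monotonicity theorem, the uniform expansion and the crossover function are new. All are statements about the mean-field functional, and we do not claim them for the particle system.

Section II defines the model. Section III treats in turn the planar interface, the barrier at fixed supersaturation and the comparison with CNT. Section IV concludes.

## II. Model system and definitions

At a fixed temperature, the grand potential is

$$\Omega[\rho]=\int[f(\rho)-\mu\rho]\,d\mathbf r-\frac12\iint J(|\mathbf r-\mathbf r'|)\,\rho(\mathbf r)\rho(\mathbf r')\,d\mathbf r\,d\mathbf r'.\tag{2}$$

The attraction $J\ge0$ is bounded and integrable, and $a=\int J\,d\mathbf r$. The reference free energy $f$ is smooth on a bounded interval $(0,\rho_{\max})$. We assume that *$f''$ is positive and convex*, and that $f'$ runs from $-\infty$ to $+\infty$.

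The Carnahan-Starling free energy qualifies. It equals $k_BT\rho[\ln\rho-1+\sum_{n\ge1}(n+3)\eta^n]$, with $\eta$ the packing fraction, so $f''$ is $k_BT/\rho$ plus a power series with positive coefficients. The van der Waals and lattice gas forms also qualify.

For the truncated and shifted LJ potential we use the splitting adopted in **[8]**. With $r_m=2^{1/6}\sigma<r_c$,

$$J(r)=[J_\infty(r)-J_\infty(r_c)]_+,\qquad J_\infty(r)=\begin{cases}\varepsilon,&r\le r_m,\\ 4\varepsilon[(\sigma/r)^6-(\sigma/r)^{12}],&r>r_m.\end{cases}\tag{3}$$

This $J$ increases pointwise with $r_c$.

The temperature is subcritical when $a>a_c=\min f''$. The bulk chemical potential $f'(\rho)-a\rho$ then has a single van der Waals loop. We write $\rho_v<\rho_l$ for the coexisting densities and $\Delta\rho=\rho_l-\rho_v$. For $\Delta\mu$ between zero and its spinodal value $\Delta\mu_{sp}$, the supersaturated vapor has density $\rho_g$ and the stable liquid has density $\rho_L$. Relative to the vapor,

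$$\Delta\Omega[\rho]=\int U(\rho)+\frac14\iint J\,[\rho(\mathbf r)-\rho(\mathbf r')]^2,\qquad U(\rho)=\int_{\rho_g}^{\rho}[f'(s)-as-\mu]\,ds,\tag{4}$$

and $\Delta P=-U(\rho_L)=-\min U$.

Clipping a profile to $[\rho_g,\rho_L]$ does not increase either term of Eq. (4). We therefore call a profile admissible if it lies in this interval and $u=\rho-\rho_g\in L^2$. The barrier is

$$W=\inf_{\text{paths}}\ \max_t\ \Delta\Omega[\rho_t],\tag{5}$$

where the paths are $L^2$-continuous, admissible, and lead from the uniform vapor to a profile with $\Delta\Omega<0$.

The barrier is finite, because a large ball of liquid has $\Delta\Omega<0$. To see that it is positive, write

$$\Delta\Omega=\int[f(\rho)-f(\rho_g)-f'(\rho_g)u]-\frac12\iint J\,u(\mathbf r)u(\mathbf r').\tag{6}$$

The bracket is at least $cu^2$, and at least $(a/2+c)u^2$ where $u$ is below a small threshold. The restriction of $u$ to the remaining set has $L^1$ norm $O(\|u\|_2^2)$. Hence $\Delta\Omega\ge c\|u\|_2^2-C\|u\|_2^3$.

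We measure the critical nucleus by the volume inside Gibbs' surface of tension, $V_s=2W/\Delta P$, and by $n_s=\rho_LV_s$.

In Sections III A, C and D the attraction belongs to the class

$$\mathcal J=\{J\text{ nonincreasing}:\ 0\le J(r)\le C_0(1+r)^{-6},\ a\ge a_0\},$$

with fixed $C_0$ and $a_0>a_c$. By Helly's theorem, $\mathcal J$ is compact under almost everywhere convergence. Continuity in $J$ refers to this convergence, and the constants $c,C>0$ below are independent of $J$. We define

$$K(z)=2\pi\int_{|z|}^\infty rJ\,dr,\qquad Q(z)=\int_{|z|}^\infty tK\,dt,$$

$$g(z)=\int_{|z|}^\infty(t-|z|)K\,dt,\qquad m(z)=\int_0^{|z|}tg\,dt.$$

Then $\int K=a$, and $K$, $g'$, $g$, $Q$ decay at least as $|z|^{-4}$, $|z|^{-3}$, $|z|^{-2}$, $|z|^{-2}$. For a radial function $v$, angular integration gives

$$r\,(J*v)(r)=\int_0^\infty[K(r-r')-K(r+r')]\,r'v(r')\,dr'.\tag{7}$$

## III. Results and discussion

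### A. Dependence of the planar interface and its tension on the range

The bulk phases depend on $J$ only through $a$. Let a dot denote $d/da$ at fixed $\Delta\mu$, and put $\bar\rho=(\rho_l+\rho_v)/2$. Differentiating the coexistence conditions and the equation of state gives

$$\dot\mu=-\bar\rho,\qquad \dot\rho_i=\frac{\rho_i-\bar\rho}{f''(\rho_i)-a}\quad(i=v,l,g,L).\tag{8}$$

Thus $\rho_v$ falls with the range, while $\rho_l$ and $\rho_L$ rise.

Put $p=\Delta P$, $D=\rho_L-\rho_g$, $\rho=\rho_g+D\theta$ and $V(\theta)=U/D^2$. Then $\Delta\Omega=D^2E[\theta]$, where

$$E[\theta]=\int V(\theta)+\frac14\iint J\,[\theta(\mathbf r)-\theta(\mathbf r')]^2.$$

For small $p$, $V$ is smooth in $(\theta,a,p)$, and $V(0)=V'(0)=V'(1)=0$, $V(1)=-p/D^2$, $V''+a=f''$. Write $V_0$ for $V$ at $p=0$. The planar tension is $\gamma=\Delta\rho^2\min E_1$, where

$$E_1[\theta]=\int V_0(\theta)\,dz+\frac14\iint K(z-z')[\theta(z)-\theta(z')]^2dz\,dz'$$

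and $\theta$ decreases from 1 to 0. We fix the translation by letting $\theta$ cross $1/2$ at $z=0$.

The next lemma collects facts of a familiar type, which we need uniformly in $J$. The use of level sets follows **[10]**, and the spectral argument follows **[11]**.

**Lemma 1.** *The minimizer $\theta_0$ is unique and satisfies*

$$V_0'(\theta_0)+a\theta_0=K*\theta_0.\tag{9}$$

*Its slope $y=-\theta_0'$ obeys $0<y\le C(1+|z|)^{-4}$. The operator $\mathcal L=V_0''(\theta_0)+a-K*$ on $L^2(\mathbb R)$ annihilates $y$ and is positive, with bounded inverse, on $y^\perp$. The tension $\gamma$ is continuous in $J$, and so are $\theta_0$ and $y$ in the supremum norm.*

*Proof.* Since $V_0>0$ on $(0,1)$, Helly's theorem and Fatou's lemma give a minimizer $\theta$. The function $F(\theta)=V_0'(\theta)+a\theta$ increases strictly from 0 to $a$, so $\tilde\theta=F^{-1}(K*\theta)$ also decreases from 1 to 0. The derivative of $E_1$ in the direction $\tilde\theta-\theta$ is $-\int[F(\tilde\theta)-F(\theta)](\tilde\theta-\theta)$. Minimality forces $\tilde\theta=\theta$, which is Eq. (9).

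Differentiation gives $hy=K*y$, where $h=V_0''(\theta_0)+a\ge a_c>0$. Since $K>0$ near the origin, the zero set of $y$ is both open and closed, and hence empty.

In terms of the inverse function $z(s)$ of a profile, the layer-cake formula gives

$$E_1=\int_0^1V_0'(s)z(s)\,ds+\frac12\int_0^1\!\!\int_0^1 g\big(z(s)-z(s')\big)\,ds\,ds'.\tag{10}$$

On $(0,\infty)$ we have $g''=K\ge0$, strictly near zero. So Eq. (10) is convex on decreasing functions $z(s)$, and two minimizers have equal local increments. This proves uniqueness.

If $J_n\to J$, using the minimizer for $J$ as a trial profile bounds the upper limit of the minima. By Fatou's lemma, every pointwise limit of minimizers is then the minimizer for $J$. The convergence is uniform because the profiles are monotone and the limit is continuous. Continuity of $y=-(K'*\theta_0)/h$ follows.

Both bulk phases have $f''>a$. By compactness there are therefore $L$ and $\lambda<1$, independent of $J$, with $a/h\le\lambda$ for $|z|>L$. With $k=K/a$ we get $y\le\lambda k*y+C\mathbf 1_{[-L,L]}$, and so

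$$y\le C\sum_{n\ge0}\lambda^nk^{*n}*\mathbf 1_{[-L,L]}.$$

For $n\ge1$ we have $k^{*n}(z)\le nk(z/n)\le Cn^5(1+|z|)^{-4}$, because one of $n$ steps must be at least $|z|/n$ long. The decay of $y$ follows.

Finally,

$$\langle w,\mathcal Lw\rangle=\frac12\iint K(z-z')\,y(z)y(z')\left[\frac{w(z)}{y(z)}-\frac{w(z')}{y(z')}\right]^2,$$

so $\mathcal L\ge0$ and its kernel is spanned by $y$. Splitting at $|z|=L$ writes $h^{-1}K*$ as an operator of norm at most $\lambda$ plus a Hilbert-Schmidt operator. Thus $\mathcal L$ is Fredholm, and its inverse on $y^\perp$ is bounded. ∎

Let $Z,Z'$ be independent variables with probability density $y$, and let $\mathbb E$ denote their average. For the family (3), Lemma 1 allows us to differentiate $\gamma$ with respect to $r_c$ at fixed $\theta_0$. The terms coming from the shifts of $\rho_v$ and $\rho_l$ cancel by Eq. (9). At fixed density, $\partial_aU=\frac12(\rho-\rho_v)(\rho_l-\rho)$, so

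$$\frac{d\gamma}{dr_c}=\frac{\Delta\rho^2}{2}\,\mathbb E\left[(\partial_{r_c}g)(Z-Z')+\tfrac12(\partial_{r_c}a)|Z-Z'|\right].$$

Here $\partial_{r_c}J=j\mathbf 1_{r<r_c}$, with $j=-J_\infty'(r_c)$. As a function of $|Z-Z'|$, the bracket starts at $\pi jr_c^4/4$ with zero slope, and its second derivative lies in $[0,\pi jr_c^2]$. Also $\mathbb EZ^2\le C$, and $\Delta\rho$ converges at the rate $r_c^{-3}$. Integration gives

$$\gamma(r_c)=\gamma(\infty)-\frac{3H}{8\pi r_c^2}+O(r_c^{-4}),\qquad H=4\pi^2\varepsilon\sigma^6\Delta\rho^2.\tag{11}$$

This is a tail correction of the known kind **[12]**, and it has the form fitted in **[1]**. The variation of $\Delta\rho$ with $r_c$ affects it only at order $r_c^{-5}$.

### B. Dependence of the barrier and the critical nucleus on the range at fixed supersaturation

At equal vapor *density*, Eq. (6) shows that added attraction lowers the barrier. At equal *supersaturation* the opposite is true. Put $b=\rho_l-\rho_g$.

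**Theorem 1.** *Let two fluids have the same $f$ and attractions $J_1\le J_2$, with $a_c<a_1<a_2$. Then $\Delta\mu_{sp,2}>\Delta\mu_{sp,1}$. At any common $\Delta\mu\in(0,\Delta\mu_{sp,1})$, every admissible profile $\rho_{g,2}+b_2x(\mathbf r)$ of the second fluid satisfies*

$$\frac{\Delta\Omega_2[\rho_{g,2}+b_2x]}{b_2}\ \ge\ \frac{\Delta\Omega_1[\rho_{g,1}+b_1x]}{b_1}.\tag{12}$$

*Moreover,*

$$\frac{W_2}{W_1}\ge\frac{b_2}{b_1}>1,\qquad V_{s,2}\ge V_{s,1},\qquad n_{s,2}>n_{s,1},\qquad \frac{\gamma_2}{\gamma_1}\ge\frac{\Delta\rho_2}{\Delta\rho_1}>1.\tag{13}$$

Inequality (12) orders the entire free energy surfaces. It applies in particular to any two subcritical LJ cutoffs, including $r_c=\infty$.

*Proof.* The main task is to show that $U(\rho_g+bx)/b$ is nondecreasing in $a$ for each $x\ge0$.

*Step 1: the derivative.* Let $q(x)=f''(\rho_g+bx)-a$, which is convex. Put $\alpha=q(0)>0$, $\beta=q(1)>0$ and $\nu=(\rho_g-\rho_v)/b\ge0$. By Eq. (8), the density at fixed $x$ moves with velocity $b\xi(x)$, where

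$$\xi(x)=-A(1-x)+Bx,\qquad A=\frac{1-\nu}{2\alpha},\qquad B=\frac{1+\nu}{2\beta}.$$

In particular $\dot b=(A+B)b$. At fixed density, $\partial_aU=\frac12b^2x(1-\nu-x)$. Since $U=b^2\int_0^x(x-t)q(t)\,dt$, we find $d(U/b)/da=b\,\Phi(x)$, with

$$\Phi(x)=\tfrac12x(1-\nu-x)-A\int_0^x(1-t)q\,dt+B\int_0^xtq\,dt.\tag{14}$$

*Step 2: the coexistence conditions.* Equality of chemical potentials and of pressures at coexistence reads $\int_{-\nu}^1q\,dt=\int_{-\nu}^1tq\,dt=0$. Since $q>0$ on $[-\nu,0]$,

$$I_0:=-\int_0^1(1-t)q\,dt=\int_{-\nu}^0(1-t)q\,dt\ge0,$$

$$I_1:=\int_0^1tq\,dt=\int_{-\nu}^0|t|q\,dt\ge0.$$

Let $q_0(t)=\alpha-(3\alpha+6I_0)t$, so that $\int_0^1(1-t)(q-q_0)\,dt=0$. By convexity $(q-q_0)/t$ is nondecreasing. Hence $q-q_0$ is first nonpositive and then nonnegative on $(0,1)$, and it is nonnegative for $t<0$.

Similarly, let $q_1$ be the affine function with $q_1(1)=\beta$ and $\int_0^1t(q-q_1)\,dt=0$. Then $q-q_1$ is first nonnegative and then nonpositive on $(0,1)$. Therefore, for $0\le x\le1$,

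$$\int_0^x(1-t)(q-q_0)\,dt\le0,\qquad\int_0^xt(q-q_1)\,dt\ge0.\tag{15}$$

Using $q\ge q_0$ on $[-\nu,0]$ in the second expression for $I_0$ gives

$$I_0\ge\alpha\nu(1+\nu)^2+I_0(3\nu^2+2\nu^3).$$

Since $1-3\nu^2-2\nu^3=(1+\nu)^2(1-2\nu)$, this says

$$(1-2\nu)I_0\ge\alpha\nu.\tag{16}$$

Thus $\nu<1/2$, so $A>0$ and $\dot b>0$. Equation (16) also gives

$$\Phi(1)=-\nu/2+AI_0+BI_1\ge0.$$

*Step 3: positivity of $\Phi$.* On $[0,1]$, replace $q$ by $q_0$ in the first integral of Eq. (14) and by $q_1$ in the second. By Eq. (15) the result is a lower bound for $\Phi$. It is a cubic with values $0$ and $\Phi(1)$ at the endpoints and zero slope at both. Hence

$$\Phi(x)\ge\Phi(1)(3x^2-2x^3)\ge0\qquad(0\le x\le1).$$

For $x\ge1$, convexity gives $q(x)\ge\beta x$, because $q$ is negative somewhere in $(0,1)$. Also $\xi\ge Bx$. Therefore

$$\Phi'(x)=\tfrac12(1-\nu)-x+\xi q\ \ge\ \tfrac12(x-1)^2+\tfrac12\nu(x^2-1)\ge0,$$

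and $\Phi\ge0$ for all $x\ge0$.

*Step 4: consequences.* Letting $\Delta\mu\to\Delta\mu_{sp}$ in $\nu<1/2$ shows that the vapor spinodal density satisfies $\rho_{sp}\le\rho_v+\Delta\rho/3$. So

$$d\Delta\mu_{sp}/da=\bar\rho-\rho_{sp}\ge\Delta\rho/6>0.$$

The vapor is therefore metastable for all $a\in[a_1,a_2]$. Since $\xi>0$ for $x\ge1$, a value of $x$ allowed at $a_2$ gives a density below $\rho_{\max}$ throughout this interval.

We may thus integrate $\Phi\ge0$ over $a$. The nonlocal part of $\Delta\Omega/b$ is $(b/4)\iint J[x(\mathbf r)-x(\mathbf r')]^2$, which increases with both $b$ and $J$. This proves Eq. (12).

By Eq. (12), every path allowed in Eq. (5) for fluid 2 yields, after clipping, an allowed path for fluid 1. Hence $W_2/b_2\ge W_1/b_1$. Next, $\Delta P/b=-\min_{x\ge0}U/b$ is nonincreasing, so $V_s=2W/\Delta P$ is nondecreasing. As $\rho_L$ increases strictly, so does $n_s$. The same pointwise comparison at $\Delta\mu=0$, applied to planar profiles, gives the claim for $\gamma$. ∎

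The comparison of barriers does not use the dimension of space, so it also holds for two-dimensional fluids.

### C. Comparison with CNT for arbitrary range

Define

$$M(d)=\int_0^dr^5J(r)\,dr+d^2\int_d^\infty r^2(3r-2d)J(r)\,dr.\tag{17}$$

This quantity increases with $J$, and $0\le M'(d)\le C/d$.

**Theorem 2.** *There are bounded continuous functions $\delta(J)$ and $\kappa(J)$ on $\mathcal J$ such that, as $\Delta P\to0$,*

$$W=\frac{16\pi\gamma^3}{3(\Delta P)^2}-\frac{16\pi\gamma^2\delta}{\Delta P}-\frac{\pi^2}{6}\Delta\rho^2M(2R_0)+\kappa+o(1),\tag{18}$$

*uniformly over $J\in\mathcal J$. The Tolman length $\delta$ and the constant $\kappa$ are determined by the planar interface through Eq. (26).*

The proof is in Section III D. Because of the uniformity, the cutoff may vary with the supersaturation in any way.

For the LJ family (3), the integrals in Eq. (17) are elementary. If $r_c\le d$, then

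$$\frac{M(d)}{4\varepsilon\sigma^6}=\ln\frac{r_c}{r_m}-\frac16+\frac13\left(\frac{\sigma}{r_c}\right)^6.$$

If $r_c>d$, put $\zeta=d/r_c$. Up to $O(d^{-6})$, the two integrals in Eq. (17), divided by $4\varepsilon\sigma^6$, are

$$\ln\frac d{r_m}-\frac{\zeta^6}{6}\qquad\text{and}\qquad\frac56-\frac94\zeta^2+\frac43\zeta^3+\frac{\zeta^6}{12}.$$

Absorbing the $(\sigma/r_c)^6$ term into a bounded constant $\tilde\kappa(r_c)$, we obtain the crossover law

$$\boxed{\,W=W_{\rm CNT}-\frac{16\pi\gamma^2\delta}{\Delta P}-\frac H6\left[\ln\frac{\min(r_c,2R_0)}{r_m}+X(\zeta)\right]+\tilde\kappa(r_c)+o(1)\,}\tag{19}$$

where

$$\zeta=\min\left(1,\frac{2R_0}{r_c}\right),\qquad X(\zeta)=\frac56-\frac94\zeta^2+\frac43\zeta^3-\frac1{12}\zeta^6.$$

The constant $\tilde\kappa(r_c)$ has a finite limit as $r_c\to\infty$. Equation (19) has three consequences.

First, the offset from Tolman-corrected CNT tends to a constant at each fixed cutoff, but *this constant grows without bound as $(H/6)\ln r_c$*. For the full potential the offset grows as $(H/6)\ln R_0$, in agreement with **[8]**.

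Second, $X$ is independent of the temperature and of the reference fluid. It falls by exactly one between $\zeta=0$ and $\zeta=1$. At the state point of **[1]**, $H/6\approx6\,k_BT$, so the crossover is large on the scale that matters for rates.

Third, when $r_c>2R_0$ the $\zeta^2$ term contributes $+4\pi R_0^2\cdot3H/(8\pi r_c^2)$. This cancels the leading change of $W_{\rm CNT}$ caused by Eq. (11). Correcting a barrier through the planar tension alone therefore introduces a spurious term once the cutoff exceeds the diameter of the nucleus.

In **Table I** we evaluate the $M$ term of Eq. (18) using the coexistence data of **[1]**, with $\Delta P\approx\rho_l\Delta\mu$ and no adjustable parameter.

**TABLE I. The range term and the overestimate of the barrier by CNT reported in [1], at $k_BT=0.741\varepsilon$ and $S=2.2$.**

| $r_c/\sigma$ | $\Delta\rho\,\sigma^3$ | $2R_0/\sigma$ | $(\pi^2/6)\Delta\rho^2M$ | Reported overestimate |
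|---|---|---|---|---|
| 2.5 | 0.755 | 4.4 | $3.2\,k_BT$ | $\approx3.5\,k_BT$ |
| 5.0 | 0.814 | 7.9 | $7.8\,k_BT$ | $\approx10\,k_BT$ |

The term has the observed sign and grows by $4.6\,k_BT$, against a reported growth of about $6.5\,k_BT$. This comparison is only indicative. The simulated nuclei are small, their barrier is defined through a cluster criterion, and we have not evaluated $\delta$ or $\kappa$.

### D. Proof of the uniform expansion

By compactness it suffices to treat a sequence $J_n\to J$, $p_n\to0$. We drop the index $n$.

*Step 1: the planar profile wrapped on a sphere.* Let $\varphi_R(\mathbf r)=\theta_0(r-R)$, with $R\ge1$. For $r\le r'$, let $4\pi\ell(r,r')$ be the integral of $J$ over pairs with one point in the ball $B_r$ and the other outside the concentric ball $B_{r'}$. Then

$$\ell(r,r')=rr'g(r-r')+m(r-r')+\big[rr'g(r+r')-m(r+r')\big].\tag{20}$$

Indeed, by Eq. (7) both sides have the mixed derivative $-rr'[K(r-r')-K(r+r')]$, and both vanish at $r=0$ and as $r'\to\infty$. Extending $\ell$ symmetrically, the layer-cake formula gives

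$$\frac{E[\varphi_R]}{4\pi}=\frac13\mathbb E\big[V'(\theta_0(Z))(R+Z)_+^3\big]+\frac12\mathbb E\,\ell\big((R+Z)_+,(R+Z')_+\big).$$

By Lemma 1, $V'(\theta_0(Z))$ and its $p$-derivatives are $O((1+|Z|)^{-3})$. Dropping the positive part in the first term therefore costs $O(R^{-3})$.

In the second term, every part of Eq. (20) is $O(R^2+Z^2+Z'^2)$, with or without the positive parts. The event $\max(|Z|,|Z'|)>R/2$ thus contributes $O(1/R)$. Outside this event the bracket in Eq. (20) has gradient $O(1/R)$. It may be replaced by its value at $r=r'=R$, with mean error $O(1/R)$.

Inserting $g(z)=\pi\int_z^\infty r(r-z)^2J\,dr$ shows that this value is

$$R^2g(2R)-m(2R)=-\frac{\pi}{12}M(2R).$$

Hence

$$D^2E[\varphi_R]=4\pi\mathcal P(R)-\frac{\pi^2}{6}D^2M(2R)+O(1/R),\tag{21}$$

where $\mathcal P(R)=-pR^3/3+c_2R^2+c_1R+c_0$ and

$$\begin{aligned}c_2&=D^2\,\mathbb E[V'Z+\tfrac12g],\\ c_1&=D^2\,\mathbb E[V'Z^2+\tfrac12(Z+Z')g],\\ c_0&=D^2\,\mathbb E[\tfrac13V'Z^3+\tfrac12ZZ'g+\tfrac12m].\end{aligned}$$

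Here $V'$ is evaluated at $\theta_0(Z)$, and $g,m$ at $Z-Z'$. By dominated convergence the $c_i$ are smooth in $p$, with derivatives continuous in $J$. By Eq. (10), $c_2=\gamma$ at $p=0$.

On $R\ge0$ the cubic has its maximum at $R_*=2c_2/p+O(1)$, and

$$\mathcal P(R_*)=\frac{N(p)}{p^2}+O(p),\qquad N(p)=\frac43c_2^3+2c_1c_2p+\left(c_0+\frac{c_1^2}{4c_2}\right)p^2.\tag{22}$$

For small $p$ and all $R\ge0$, factorization gives

$$\mathcal P(R_*)-\mathcal P(R)=\tfrac13(R-R_*)^2(pR+2pR_*-3c_2)\ge\tfrac14\gamma(R-R_*)^2.\tag{23}$$

*Step 2: relaxation of the profile.* Suppose that $pR\to2\gamma$. Let $v\in L^2$ be radial, with $0\le\varphi_R+v\le1$ and $\|v\|_\infty\to0$. Put $z=r-R$ and $w(z)=rv(r)$, extended by zero for $z<-R$. We claim that

$$E[\varphi_R+v]-E[\varphi_R]=4\pi\left[\langle e,w\rangle+\tfrac12\langle w,\mathcal Lw\rangle\right]+o(1)\,(1+\|w\|_2^2),\tag{24}$$

where

$$e=2\gamma\,\partial_pV'(\theta_0)\big|_{p=0}+Q*y.$$

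By Lemma 1, $e$ and $y$ are continuous in $J$ in $L^2$, and $\mathcal L$ is continuous in operator norm. We may therefore use those of the limiting attraction in Eq. (24).

The linear term in the Taylor expansion is $4\pi\langle G,w\rangle$, with $G=r[V'(\varphi_R)+a\varphi_R-J*\varphi_R]$. Equations (7) and (9) give

$$G=(R+z)(V'-V_0')(\theta_0)+Q*y-\int_0^\infty r'K(r+r')\big[\theta_0(-r'-R)-\theta_0(r'-R)\big]dr'.$$

The first two terms tend to $e$ in $L^2$. The last is at most $C(1+r)^{-2}$ and tends to zero for each $r$, so it tends to zero in $L^2$.

By Eq. (7), the terms of second and higher order are

$$2\pi\langle w,\mathcal Lw\rangle+2\pi\iint_{r,r'>0} K(r+r')\,w(r-R)\,w(r'-R)+o(1)\|w\|_2^2.$$

We have $K(r+r')\le C(1+r)^{-2}(1+r')^{-2}$, and for every $\Lambda>0$,

$$\int_0^\infty\frac{|w(r-R)|}{(1+r)^2}\,dr\le\|v\|_\infty\ln(1+\Lambda)+\Lambda^{-3/2}\|w\|_2.$$

Letting $\Lambda\to\infty$ slowly shows that the double integral is $o(1)(1+\|w\|_2^2)$. This proves Eq. (24).

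Let $e_\perp$ be the projection of $e$ on $y^\perp$, and put $\Gamma=\langle e_\perp,\mathcal L^{-1}e_\perp\rangle\ge0$, which is continuous in $J$. On $y^\perp$, the bracket in Eq. (24) has the minimum $-\Gamma/2$. Steps 3 and 4 will show that

$$W=D^2E[\varphi_{R_*}]-2\pi\Delta\rho^2\Gamma+o(1).\tag{25}$$

Since $D=\Delta\rho+O(p)$ and $R_*=R_0+O(1)$, Eqs. (21), (22) and (25) yield Eq. (18), with

$$\delta=-c_2'(0)-\frac{c_1(0)}{2\gamma},\qquad\kappa=2\pi N''(0)-2\pi\Delta\rho^2\Gamma.\tag{26}$$

*Step 3: upper bound.* Fix a smooth, compactly supported $w$ close in $L^2$ to $-\mathcal L^{-1}e_\perp$. Go linearly from $0$ to $\varphi_1$, which costs a bounded amount. Then follow

$$\varphi_R+\chi(R)\,\frac{w(r-R)}{r},\qquad\chi(R)=\left(1-\frac{|R-R_*|}{\sqrt{R_*}}\right)_+,\qquad1\le R\le2R_*.$$

For small $p$ this path is admissible, because $0<\theta_0<1$. It ends at negative energy by Eq. (21). By Eq. (24), the added term changes the energy by $O(1)$.

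Equations (21) and (23), with the bound on $M'$, show that the maximum occurs where $(R-R_*)^2\le C\ln R_*$. There $\chi\to1$, $M(2R)-M(2R_*)\to0$ and $\mathcal P(R)\le\mathcal P(R_*)$. Apply Eq. (24), and then let $w\to-\mathcal L^{-1}e_\perp$. This gives the upper bound in Eq. (25).

*Step 4: lower bound.* Say that a profile has radius $R$ if

$$|\{\theta>\tfrac12\}|\le|B_R|\le|\{\theta\ge\tfrac12\}|.$$

Symmetric decreasing rearrangement preserves $\int V(\theta)$ and $\int\theta^2$. By the Riesz inequality **[13]**, it does not decrease $\iint J\theta(\mathbf r)\theta(\mathbf r')$. For lower bounds on $E$ we may therefore take $\theta$ radial and decreasing, crossing $1/2$ at $R$.

Put $\hat E=E+p|B_R|/D^2$. Then

$$\frac{\hat E}{4\pi R^2}=\int_0^\infty\frac{r^2}{R^2}\left[V(\theta)+\frac p{D^2}\mathbf 1_{r<R}\right]dr+\frac14\iint\frac{rr'}{R^2}[K(r-r')-K(r+r')][\theta(r)-\theta(r')]^2.$$

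Both integrands are nonnegative, since $V\ge-p/D^2$ everywhere and, for small $p$, $V\ge c\theta^2$ on $[0,\frac12]$. Two facts follow.

(a) If $R\to\infty$, Helly's theorem and Fatou's lemma give $\liminf\hat E/(4\pi R^2)\ge\gamma/\Delta\rho^2$. If the ratio tends to this value, uniqueness in Lemma 1 and monotonicity give $\|\theta-\varphi_R\|_\infty\to0$.

(b) For every $R$, keep only the potential term outside $B_R$ and the pairs that straddle its surface. Since $\theta^2+(\frac12-\theta)^2\ge\frac18$,

$$\hat E\ge c\int_{B_R}\int_{B_R^c}J\ge c'\min(R^2,R^3).$$

We next show that every path in Eq. (5) contains a profile of radius $R_*$. Suppose its endpoint had a radius $R<R_*$. As $E<0$ there, (b) would force $R\ge c/p$. Then (a) would give $\gamma-o(1)\le pR/3\le2\gamma/3+o(1)$, a contradiction.

Along the path, $|\{\theta>\frac12\}|$ is lower semicontinuous and $|\{\theta\ge\frac12\}|$ is upper semicontinuous. The times at which the first is at most $|B_{R_*}|$, and those at which the second is at least $|B_{R_*}|$, form two closed sets. These sets cover the time interval and contain its initial and final points respectively, so they intersect.

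Let $\theta$ be the rearranged profile at such a time. If $E[\theta]>E[\varphi_{R_*}]$, the required bound holds. Otherwise Eq. (21) and (a) give $\|\theta-\varphi_{R_*}\|_\infty\to0$. With $y$ taken for the limiting attraction, the continuous function

$$t\mapsto\int_0^\infty\frac r{R_*}\,(\theta-\varphi_{R_*+t})\,y(r-R_*-t)\,dr$$

converges to $\int[\theta_0(z)-\theta_0(z-t)]\,y(z-t)\,dz$, which has the sign of $-t$. It therefore has a zero at some $t\to0$.

For this $t$, apply Eq. (24) with $R=R_*+t$ and $v=\theta-\varphi_R$. Now $w\perp y$, so the positivity of $\mathcal L$ on $y^\perp$ absorbs the term $o(1)\|w\|_2^2$. We obtain

$$E[\theta]\ge E[\varphi_{R_*+t}]-2\pi\Gamma-o(1).$$

By Eqs. (21) and (23), $E[\varphi_{R_*+t}]=E[\varphi_{R_*}]+o(1)$. This proves Eq. (25), and with it Theorem 2. ∎

## IV. Conclusion

The growth of the barrier and of the critical nucleus with the range was observed in **[1]** for a few cutoffs at one temperature. In mean-field DFT, with size measured by the surface of tension, it holds for every increase of the attraction and throughout the metastable region. The property of the reference fluid that drives it is the convexity of $f''$.

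Near coexistence, Eq. (18) gives the barrier through its constant term, uniformly in the range. Beyond the Tolman correction, the unbounded part of the error of CNT is a single integral of the pair potential. For the LJ fluid it grows as the logarithm of the smaller of the cutoff and the nucleus diameter, with the crossover given by Eq. (19).

The functional omits interfacial fluctuations, which add a logarithm of their own **[14]**, and it treats packing effects locally. Extending either theorem to the particle system remains open.
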